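\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1, #2\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Existence of foams with the Weaire--Phelan pattern}
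\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Weaire--Phelan (or A15) pattern is realized by triply periodic foams in $\R^3$ which satisfy Plateau's laws exactly. These foams form a $1$-parameter family and have all the symmetries of the pattern. They are obtained by inserting spherical dodecahedral bubbles at the cone points of an explicit complex of minimal surfaces. The ratio between the volumes of the two kinds of cells can be any sufficiently small positive number. The case of equal volumes is not covered.
\end{abstract}

\maketitle

\section{Introduction}

In 1887, Kelvin~\cite{Kelvin} asked how space should be divided into cells of equal volume with the least area, and proposed a foam whose cells are slightly curved truncated octahedra. His candidate stood until Weaire and Phelan~\cite{WP} found a better one by numerically relaxing, with Brakke's Surface Evolver~\cite{Brakke}, the Voronoi decomposition of the A15 crystal. Its cells are dodecahedra and $14$-hedra with twelve pentagonal and two hexagonal faces. Kusner and Sullivan~\cite{KS} made the comparison of areas rigorous by means of a polyhedral partition with this pattern, which is not in equilibrium. This leaves a basic question open:
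\begin{quote}
\itshape
Is there a foam with the Weaire--Phelan pattern, that is, can its faces be bent into constant mean curvature surfaces obeying Plateau's laws?
\end{quote}
We refer to~\cite{KS,SM,Sullivan} for background on this and related problems. The pattern has been studied extensively by numerical methods, also with unequal volumes (e.g., see~\cite{Reddy}), but we are not aware of an existence proof for any choice of the volumes.

The theory of Almgren~\cite{Almgren} and Taylor~\cite{Taylor} provides least-area partitions of a flat torus and shows that they are foams, but it does not control their combinatorics. The usual way of prescribing the topology of a periodic surface is to construct a fundamental piece, bounded by straight lines or planar curves, and then reflect it (cf.\ \cite{Lawson,Karcher}). This works for Kelvin's foam, because all its edges lie in mirror planes and one is left with a capillary problem for a single minimal surface (see~\cite{KS}). In the Weaire--Phelan pattern, however, some edges lie neither in a mirror plane nor on an axis of rotation. Each of them is a free boundary shared by three curved faces, and it ends at tetrahedral points which are also unknown.

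The aim of this paper is to answer the above question affirmatively. The main observation is that the troublesome edges disappear when the dodecahedra shrink to points, and that the geometry then becomes explicit at both scales. The construction has three steps:
\begin{enumerate}
 \item Find a minimal triangle, bounded by two segments and a planar curve, whose reflected copies divide $\R^3$ into congruent cells. At the centres of the missing dodecahedra this complex is tangent to the cone over the edges of a regular dodecahedron.
 \item Replace a neighbourhood of each of these points with a small bubble bounded by twelve spherical pentagons.
 \item Correct the result, letting edges and vertices move, so that Plateau's laws hold exactly.
\end{enumerate}
The bubble in the second step is well known: it is one of the isotropic Plateau polyhedra of~\cite{HKRS} (see also~\cite{MK}). The third step follows the general scheme of gluing constructions, as in~\cite{Kapouleas}. A perturbation result for minimal surfaces along a triple curve has been obtained by Lee~\cite{Lee}, and Jacobi fields on polyhedral cones are studied in~\cite{CES}.

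Section~\ref{sec:preliminaries} describes the pattern and its symmetry group, and gives a criterion to recognize it (cf.\ Lemma~\ref{lm:pattern}). In Section~\ref{sec:models} we obtain the minimal triangle and the spherical bubble, together with the inequality that makes the latter nondegenerate (cf.\ Lemma~\ref{lm:robin}).

Section~\ref{sec:gluing} is devoted to the gluing. The angle conditions on the edges that meet at a tetrahedral point are not independent, and we will write them so that the relations between them become linear. The linearized problem then has an inverse which is bounded independently of the size of the bubble (cf.\ Proposition~\ref{prop:inverse}).

Finally, in Section~\ref{sec:foams} we produce a $1$-parameter family of foams with the Weaire--Phelan pattern (cf.\ Theorem~\ref{thm:main}), in which the ratio of the volume of a dodecahedron to that of a $14$-hedron takes every sufficiently small positive value (cf.\ Corollary~\ref{cor:ratio}). We stress that the method does not reach the ratio one, which is the value relevant to Kelvin's problem.

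\section{Preliminaries on foams}\label{sec:preliminaries}

Consider a locally finite cell decomposition of $\R^3$ whose faces are embedded curvilinear polygons, smooth in the interior and of class $C^{1,\alpha}$ up to the boundary. The union of the faces will be called a \emph{foam} if it satisfies Plateau's laws:
\begin{enumerate}[(P1)]
 \item A pressure can be assigned to each cell so that twice the mean curvature of every face is the difference of the pressures on its two sides.
 \item Three faces meet along each edge, with angles $\frac{2\pi}{3}$.
 \item Four edges meet at each vertex, with angles $\theta=\arccos(-\frac13)$.
\end{enumerate}
The mean curvature with respect to a unit normal $N$ is $H=\frac12\Div N$. We denote by $e_x,e_y,e_z$ the canonical basis of $\R^3$, and write $e_0=(1,1,1)$ and $\varphi=\frac12(1+\sqrt5)$.

\subsection{The Weaire--Phelan pattern}

Let $G$ be the space group $Pm\bar3n$, generated by the reflections in the planes $x=2k$, $y=2k$, $z=2k$, $k\in\Z$, and the rotations
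\[
\rho(x,y,z)=(z,x,y),\qquad \sigma(x,y,z)=(2-z,2-y,2-x).
\]
It contains the translations by $4\Z^3$. The stabilizer $G_0$ of the origin is generated by $\rho$ and the changes of sign of the coordinates. Let
\[
O=(1,1,1),\qquad S=(0,1,2),\qquad E=(0,0,2).
\]
The axis of $\rho$ is the line through the origin and $O$, and $\sigma$ is the half-turn about the line $OS$.

The A15 crystal is the union of the $G$-orbits of $(0,0,0)$ and $(1,0,2)$. Its Voronoi decomposition has two dodecahedra and six $14$-hedra modulo $4\Z^3$. The union $\cV$ of its faces is the $G$-orbit of three flat quadrilaterals $OPQS$, $TQPR$ and $TQSE$, where
\[
P=\tfrac56e_0,\qquad Q=(0,\tfrac58,\tfrac54),\qquad R=\rho(Q),\qquad T=(0,0,\tfrac54).
\]
The first one is half of a pentagon between two $14$-hedra, the second one is half of a face of a dodecahedron, and the third one is a quarter of a hexagon. The edge $PQ$ is the one that lies in no mirror or axis. We will keep the letters $P,Q,R,T$ for the corresponding points of the curved complexes below.

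A set has the \emph{Weaire--Phelan pattern} if it is the image of $\cV$ by a $G$-equivariant homeomorphism of $\R^3$.

\subsection{Complexes generated by a graph}

We write $\xi=(x,z)$ and consider the triangle
\[
\cT=\{\xi\in\R^2:\ 0\leq x\leq z,\ x+z\leq2\}.
\]
A function $u\in C^1(\cT)$ will be called \emph{admissible} if $u=x$ on the side $x=z$, $u=1$ on the side $x+z=2$, and $0<\partial_zu<1$ on $\cT$. Then $x<u<z$ wherever $x<z$. Let $\cS(u)$ be the $G$-orbit of the union of the graph $y=u(x,z)$ and the planar region $\{(0,y,z):0\leq z\leq2,\ 0\leq y\leq u(0,z)\}$. Given a $G_0$-invariant convex body $K$, we denote by $\cS(u,K)$ the set obtained from $\cS(u)$ by removing the $G$-images of $K$ and adding their boundaries. Thus $\cV=\cS(u_*,K_*)$, where $u_*=\frac12(x+z)$ and $K_*$ is the Voronoi cell of the origin.

\begin{lemma}\label{lm:pattern}
Let $u$ be admissible and linear on $\{|\xi|\leq r\}$, where $0<r<1$, and suppose that $K$ lies in the ball of radius $r$ about the origin. Then $\cS(u,K)$ has the Weaire--Phelan pattern.
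\end{lemma}

\begin{proof}
The tetrahedron $\{0\leq x\leq y\leq z\leq2\}$ is a chamber of the reflection group generated by the mirrors of $G$ and the permutations of the coordinates. It is invariant under $\sigma$, and one of its two halves is
\[
\Omega=\{(x,y,z):\ \xi\in\cT,\ x\leq y\leq z\}.
\]
Hence two different points of $\Omega$ can be $G$-equivalent only if they lie in the face $x+z=2$. Let $h:\Omega\to\Omega$ be the homeomorphism that fixes $x$ and $z$ and, in the variable $y$, is increasing and affine from $[x,u]$ onto $[x,u_*]$ and from $[u,z]$ onto $[u_*,z]$. It preserves the face $x=0$ and is the identity on the other three faces. It therefore extends to a $G$-equivariant homeomorphism of $\R^3$, equal to the identity outside the orbit of $\Omega$, and $h(\cS(u))=\cS(u_*)$. On $K$ it coincides with a positively homogeneous homeomorphism, so $h(K)$ is star-shaped with a continuous positive radial function.

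The half-chambers containing the origin form the star-shaped polyhedron
\[
\Pi=\bigl\{\min\{|x|,|y|,|z|\}+\max\{|x|,|y|,|z|\}\leq2\bigr\},
\]
whose $G$-images tile $\R^3$. In the interior of $\Pi$ the set $\cS(u_*)$ is a cone. This interior contains $h(K)$, as well as $K_*$, which is defined by $|x|+2|z|\leq\frac52$ and its cyclic permutations. We finish by composing $h$ with the homeomorphism of $\Pi$ that is piecewise affine on each ray from the origin, fixes $\partial\Pi$ and takes $\partial h(K)$ to $\partial K_*$, extended equivariantly to $\R^3$.
\end{proof}

\section{Models for the two scales}\label{sec:models}

The graph of a function $u$ will be oriented by the unit normal in the direction of $(\partial_xu,-1,\partial_zu)$. In particular, the normal to the graph of the linear function
\[
\ell(\xi)=\varphi^{-1}x+\varphi^{-2}z
\]
is $n=\frac12(1,-\varphi,\varphi^{-1})$.

\subsection{The minimal triangle}

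We use Schwarz's classical method of prescribing the Gauss image and the Hopf differential. Since the piece is a triangle, there is no period problem.

\begin{proposition}\label{prop:triangle}
There is an admissible function $u_0\in W^{2,3}(\cT)$, smooth except at the two acute vertices of $\cT$, such that:
\begin{enumerate}[(i)]
 \item The graph of $u_0$ is minimal, and $\ip{N}{e_x}=\frac12$ along the side $x=0$.
 \item The angles of the graph at $O$ and $S$ are $\frac\pi2$ and $\frac\theta2$, respectively.
 \item $\nabla u_0(0)=\nabla\ell$, and $\nabla^2u_0$ is bounded near the origin.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the spherical region
\[
\Delta=\{N\in\s^2:\ \ip{N}{e_y}<0,\ \ip{N}{e_0}\geq0,\ \ip{N}{e_x-e_z}\geq0,\ \ip{N}{e_x}\leq\tfrac12\}.
\]
If $N$ points in the direction of $(p,-1,q)$, these conditions read
\begin{equation}\label{eq:slopes}
\varphi^{-2}\leq q\leq\tfrac1{\sqrt2},\qquad \max\{q,1-q\}\leq p\leq\sqrt{(1+q^2)/3}.
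\end{equation}
Thus $\Delta$ is a triangle bounded by two arcs of great circles and an arc of a small circle. Its vertices are $n_O=\frac1{\sqrt6}(1,-2,1)$, $n_S=\frac12(1,-\sqrt2,1)$ and $n$, with respective angles
\[
\tfrac\pi2,\qquad \arccos\sqrt{2/3}\in\left]\tfrac\pi6,\tfrac\pi4\right[,\qquad \arccos\tfrac23\in\left]\tfrac\pi4,\tfrac\pi2\right[.
\]
Let $g$ be the stereographic coordinate on $\Delta$. Let $\zeta$ map $\Delta$ conformally onto an isosceles right triangle with horizontal hypotenuse, taking vertices to vertices and $n_O$ to the right angle. The Weierstrass formula
\[
X=\mathrm{Re}\int\bigl(1-g^2,\,i(1+g^2),\,2g\bigr)\Bigl(\frac{\mathrm{d}\zeta}{\mathrm{d}g}\Bigr)^2\df g
\]
defines a minimal immersion whose Gauss map is the identity of $\Delta$, and whose second fundamental form $\mathrm{II}$ is a constant multiple of $\mathrm{Re}(\mathrm{d}\zeta^2)$. By Schwarz reflection, $\zeta$ extends conformally across the open sides and $n_O$, so $X$ is a smooth immersion there. Near one of the other vertices, with coordinate $g_0$ and angle $\alpha$, the derivative $|\mathrm{d}\zeta/\mathrm{d}g|$ is comparable to $|g-g_0|^{\pi/(4\alpha)-1}$. Hence
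\begin{equation}\label{eq:corner}
|\mathrm{d}X|\asymp|g-g_0|^{\frac{\pi}{2\alpha}-2}|\mathrm{d}g|,\qquad |\mathrm{II}|\asymp|g-g_0|^{2-\frac{\pi}{2\alpha}},
\end{equation}
and $X$ is continuous on $\Delta$ because $\alpha<\frac\pi2$.

The two great circle sides are asymptotic lines, since $\mathrm{d}\zeta^2$ is imaginary along them. The tangent vector of their images is thus orthogonal to $N$ and to the derivative of $N$, so these images are segments parallel to $e_0$ and to $e_x-e_z$. The third side is a line of curvature along which $\ip{N}{e_x}$ is constant, so its image lies in a plane orthogonal to $e_x$.

As $\ip{N}{e_y}\neq0$, the projection of $X$ to the $(x,z)$-plane is a local diffeomorphism except at $n$ and $n_S$. It maps the sides of $\Delta$ injectively onto three segments parallel to the sides of $\cT$. It is therefore an open map of degree $\pm1$ in the interior, and hence a homeomorphism of $\Delta$ onto a triangle. After a homothety, possibly of negative ratio, and a translation, this triangle is $\cT$ and $X(n_O)=O$. It follows that $X(n)=0$ and $X(n_S)=S$.

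Then $X(\Delta)$ is the graph of a function $u_0\in C^1(\cT)$, which is admissible by~\eqref{eq:slopes} and satisfies (i). The sides leave $S$ in the directions $(1,0,-1)$ and $(0,-1,-\sqrt2)$, which gives (ii). By~\eqref{eq:corner}, $\mathrm{II}$ is bounded near $n$, which gives (iii). Finally, the integral of $|\mathrm{II}|^3$ over the surface is twice the integral of $|\mathrm{II}|$ over $\Delta$ with respect to the spherical area. The latter is finite by~\eqref{eq:corner}, so $u_0\in W^{2,3}(\cT)$.
\end{proof}

The tangent cone of $\cS(u_0)$ at the origin is the $G_0$-orbit of the sector spanned by $(1,1,1)$ and $(0,\varphi^{-1},\varphi)$, and the sector spanned by $(0,\pm\varphi^{-1},\varphi)$. This is the cone over the thirty edges of the regular dodecahedron whose vertices are $(\pm1,\pm1,\pm1)$ and the cyclic permutations of $(0,\pm\varphi^{-1},\pm\varphi)$.

\subsection{The dodecahedral bubble}\label{subsec:bubble}

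Let $b=\frac12(1,0,\varphi)$, so that $|b|=0.9510\ldots$ The twelve vectors in the $G_0$-orbit of $b$ are normal to the faces of the above dodecahedron. We define the convex body
\[
D=\{X\in\R^3:\ |X+\gamma b|\leq1\text{ for all }\gamma\in G_0\}.
\]
Since $|X+\gamma b|$ is largest when $\ip{X}{\gamma b}$ is, $\partial D$ consists of twelve regular pentagons in unit spheres, and their edges lie in the dodecahedral cone. The points of $D$ farthest from the origin are its vertices, at distance $(2\sqrt2-\varphi^2)/(2\sqrt3)<0.061$. Let $\cM$ be the union of $\partial D$ and the part of the cone outside $D$.

We denote by $C=TQPR$ the half $y\geq0$ of the pentagon contained in $|X+b|=1$, oriented by $N=X+b$. Here $P$, $Q$ and $T$ lie on the rays spanned by $e_0$, $(0,\varphi^{-1},\varphi)$ and $e_z$, and $R=\rho(Q)$. The sides $TQ$ and $TR$ lie in the planes $x=0$ and $y=0$, and
\[
\ip{N}{e_x}=\tfrac12\ \text{ on }TQ,\qquad \ip{N}{e_y}=0\ \text{ on }TR.
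\]
The other two sides are $\Gamma=PQ$ and $\rho(\Gamma)=PR$. The three surfaces meeting along $\Gamma$ are $C$, $\rho^{-1}(C)$ and the graph of $\ell$. Their normals $N_1=X+b$, $N_2=X+\rho^{-1}b$ and $N_3=n$ satisfy
\begin{equation}\label{eq:balance}
N_1-N_2-N_3=0,
\end{equation}
and their outer conormals are
\begin{equation}\label{eq:conormals}
\eta_1=\frac{2N_2-N_1}{\sqrt3},\qquad \eta_2=\frac{2N_1-N_2}{\sqrt3},\qquad \eta_3=-\frac{N_1+N_2}{\sqrt3}.
\end{equation}
Hence the faces of $\cM$ meet with angles $\frac{2\pi}3$. A spherical triangle whose angles are all $\frac{2\pi}{3}$ has sides of length $\theta$, so the edges of $\cM$ meet with angles $\theta$. In particular, the angles of $C$ at $T,Q,P,R$ are $\frac\pi2,\theta,\theta,\frac\theta2$.

Let $\tau$ be a unit tangent field along $\Gamma$. Both $\tau$ and $e_0$ are orthogonal to $n$, whereas $e_x$ is not. Moreover, $\ip{\tau}{N_1}=0<\ip{e_0}{N_1}$. Therefore,
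\begin{equation}\label{eq:independent}
\tau,\ e_x,\ e_0\ \text{ are linearly independent along }\Gamma.
\end{equation}

\begin{lemma}\label{lm:robin}
If $v\in W^{1,2}(C)$ and $\int_Cv=0$, then $\int_Cv^2\leq\frac1{600}\int_C|\nabla v|^2$ and
\[
\int_C\bigl(|\nabla v|^2-2v^2\bigr)-\frac1{\sqrt3}\int_{TQ\cup QP\cup PR}v^2\ \geq\ \frac12\int_C|\nabla v|^2.
\]
\end{lemma}

\begin{proof}
We extend $v$ evenly to the whole pentagon $\hat C$, and write $m=b/|b|$. Every point of $\hat C$ is within distance $0.061$ of the axis $\R m$. Moreover, $\hat C$ is convex in its sphere, being an intersection of five caps of radius $\frac\pi3$. Central projection onto the tangent plane at the centre of $\hat C$ multiplies lengths by factors between $1$ and $1.004$, and takes $\hat C$ to a convex set of diameter less than $0.123$. Since $1.004\cdot0.123^2/\pi^2<\frac1{600}$, the first assertion follows from the Payne--Weinberger inequality~\cite{PW}, by which the first positive Neumann eigenvalue of a convex plane domain of diameter $d$ is at least $\pi^2/d^2$.

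The tangent field $Y=\ip{m}{N}N-m$ satisfies $|Y|\leq0.061$ and $\Div Y=2\ip{m}{N}\leq2$. Along $\Gamma$ we have $\eta_1=(N-2n)/\sqrt3$, and $\ip{b}{n}=\frac12$, so
\[
\ip{Y}{\eta_1}=\frac{2\ip{m}{n}-\ip{m}{N}}{\sqrt3}\geq\frac{|b|^{-1}-1}{\sqrt3}>\frac1{34}.
\]
By symmetry, the same bound holds on the five sides. The divergence theorem applied to $v^2Y$ gives
\[
\int_{\partial\hat C}v^2\leq34\Bigl(\frac2{600}+\frac{0.122}{\sqrt{600}}\Bigr)\int_{\hat C}|\nabla v|^2\leq0.3\int_{\hat C}|\nabla v|^2,
\]
and the second assertion follows.
\end{proof}

\section{The gluing problem}\label{sec:gluing}

In this section we work at the scale of the bubble, so the triangle $\cT$ is enlarged by a factor $\eps^{-1}$, where $\eps>0$ is small. The letter $c$ stands for positive constants that do not depend on $\eps$.

\subsection{Approximate solutions and their deformations}

Fix a smooth function $\chi(\xi)$ which vanishes for $|\xi|\leq1$ and equals $1$ for $|\xi|\geq2$, and define on $\eps^{-1}\cT$
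\[
u_\eps(\xi)=\ell(\xi)+\chi(\xi)\bigl(\eps^{-1}u_0(\eps\xi)-\ell(\xi)\bigr).
\]
Proposition~\ref{prop:triangle} implies that
\begin{equation}\label{eq:approx}
\|\eps^{-1}u_0(\eps\,\cdot)-\ell\|_{W^{2,\infty}(|\xi|\leq2)}\leq c\,\eps,\qquad \|\nabla^2u_\eps\|_{L^3(\eps^{-1}\cT)}\leq c\,\eps^{1/3}.
\end{equation}
Let $M$ be the graph of $u_\eps$ with the interior of $D$ removed. It is a quadrilateral $OPQS$, where we keep the names $O$ and $S$ for $\eps^{-1}O$ and $\eps^{-1}S$, and its angles are $\frac\pi2,\theta,\theta,\frac\theta2$. Functions on $M$ will be regarded as functions of $\xi$.

Given functions $v$ on $C$ and $w$ on $M$, we write near $\Gamma$
\[
v_1=v\ \text{ on }C,\qquad v_2=v\circ\rho\ \text{ on }\rho^{-1}(C),\qquad v_3=\ip{we_y}{n}\ \text{ on }M.
\]
Let $\cH_\eps$ be the space of pairs $(v,w)\in W^{1,2}(C)\times W^{1,2}(M)$ such that
\begin{equation}\label{eq:constraints}
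w=0\ \text{ on }PO\cup OS,\qquad v_1-v_2-v_3=0\ \text{ on }\Gamma,
\end{equation}
and let $\cX_\eps\subset\cH_\eps$ consist of the pairs of class $W^{2,3}$. We use the norms
\begin{align*}
\|(v,w)\|_{\cH_\eps}^2&=\|v\|_{W^{1,2}}^2+\|\nabla w\|_{L^2}^2,\\
\|(v,w)\|_{\cX_\eps}&=\|(v,w)\|_{\cH_\eps}+\|v\|_{W^{2,3}}+\|\nabla w\|_{W^{1,3}}.
\end{align*}
Since $w$ vanishes on $PO$, they control $w$ itself on bounded sets. The domains satisfy a uniform cone condition, so $\|\nabla w\|_{L^\infty}\leq c\|(v,w)\|_{\cX_\eps}$.

\begin{lemma}\label{lm:gauge}
One can assign to each $(v,w)\in\cX_\eps$, in a linear way, vector fields $U_C$ along $C$ and $U_M$ along $M$ such that:
\begin{enumerate}[(i)]
 \item $\ip{U_C}{N}=v$, whereas $U_M-we_y$ is tangent to $M$ and vanishes for $|\xi|\geq\frac12$.
 \item $U_C=U_M$ and $U_C\circ\rho=\rho\circ U_C$ on $\Gamma$.
 \item The fields are orthogonal to $e_x$ on $TQ$ and $QS$, orthogonal to $e_y$ on $TR$, and parallel to $e_0$ on $PO$.
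 \item $\|U_C\|_{W^{2,3}}+\|U_M-we_y\|_{W^{2,3}}\leq c\|(v,w)\|_{\cX_\eps}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The curve $\Gamma$ is transversal to the plane $x=0$ at $Q$ and is not tangent to $e_0$ at $P$. Hence there is a smooth field $k$ along $\Gamma$ with $\ip{k}{\tau}\neq0$, $k(Q)=e_x$ and $\ip{k(P)}{e_0}=0$. We define $U$ on $\Gamma$ by
\[
\ip{U}{N_1}=v_1,\qquad\ip{U}{N_2}=v_2,\qquad\ip{U}{k}=0.
\]
Then $\ip{U}{N_3}=v_3$ by~\eqref{eq:balance}, and $\ip{U(Q)}{e_x}=0$. At $P$ we have $v_1=v_2$ and $\ip{e_0}{N_1}=\ip{e_0}{N_2}\neq0$, so $U(P)$ is parallel to $e_0$. We can thus extend $U$ continuously to $\rho(\Gamma)$ by $U\circ\rho=\rho\circ U$. Its normal component there is $v$, and $\ip{U(R)}{e_y}=0$.

On $TQ$ and $TR$ we start with the field $ve_z/\ip{N}{e_z}$, and on $QS$ and $PO$ with $we_y$. Each of these four sides has one end in $\{P,Q,R\}$, at which the chosen field differs from $U$ by a vector tangent to the side. We remove this difference by adding a multiple of a fixed smooth field, tangent to the side and supported near that end.

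In this way, the tangent fields $U_C-vN$ and $U_M-we_y$ have been prescribed on the boundary as continuous fields of class $W^{5/3,3}$ on each side. By the trace theorem for polygons~\cite[Section~1.5.2]{Grisvard}, their components in a smooth frame have extensions of class $W^{2,3}$ depending linearly and boundedly on the data. In the case of $M$ we perform the extension in $\{|\xi|\leq1\}$, which does not depend on $\eps$, and multiply by a cut-off function.
\end{proof}

If $(v,w)$ is small in $\cX_\eps$, the maps $\mathrm{id}+U_C$ and $\mathrm{id}+U_M$ are immersions of class $W^{2,3}\subset C^{1,1/3}$. Let $N_C,N_M$ be their unit normals and $H_C,H_M$ their mean curvatures, regarded as functions on $C$ and $M$. Along $\Gamma$ we put
\[
Z=N_C-\rho^{-1}\circ N_C\circ\rho-N_M.
\]
We define $\Phi_\eps(v,w)=(f_1,f_2,g_1,g_2,g_3,h_1,h_2)$ by
\begin{equation}\label{eq:Phi}
\begin{aligned}
f_1&=2H_C-2\ \text{ on }C,& f_2&=2H_M\ \text{ on }M,\\
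g_1&=\ip{N_C}{e_x}-\tfrac12\ \text{ on }TQ,\qquad& g_2&=\ip{N_C}{e_y}\ \text{ on }TR,\\
g_3&=\ip{N_M}{e_x}-\tfrac12\ \text{ on }QS,& (h_1,h_2)&=\bigl(\ip{Z}{e_x},\ip{Z}{e_0}\bigr)\ \text{ on }\Gamma.
\end{aligned}
\end{equation}
Since $\rho e_0=e_0$, $\rho e_x=e_y$ and the side $PO$ remains parallel to $e_0$, these functions always satisfy
\begin{equation}\label{eq:compatibility}
h_2(P)=0,\qquad h_1(Q)=g_1(Q)-g_2(R)-g_3(Q).
\end{equation}
Let $\cY_\eps$ be the space of tuples satisfying~\eqref{eq:compatibility} with $f_i\in L^3$ and $g_i,h_i\in W^{2/3,3}$. The $W^{2/3,3}$-norm on a side is understood as the least $W^{1,3}$-norm of an extension to $C$ or $M$. Recall that $W^{1,3}$ is a Banach algebra of continuous functions. The normal is a smooth function of the first derivatives of an immersion, and the mean curvature is linear in the second derivatives, with coefficients depending smoothly on the first ones. Hence $\Phi_\eps$ is a smooth map from a neighbourhood of $0$ in $\cX_\eps$ to $\cY_\eps$.

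\subsection{The linearized problem}

Let $L_\eps$ be the differential of $\Phi_\eps$ at $0$. We write $\mathbf{a}(p)=p/\sqrt{1+|p|^2}$ for $p\in\R^2$, and $A_\eps=\mathrm{d}\mathbf{a}(\nabla u_\eps)$. The matrices $A_\eps$ are symmetric, bounded and uniformly positive definite. At each point, $A_\eps$ is a multiple of the inverse of the metric of $M$.

If a surface is displaced by a field $U$ with normal component $v$, the variation of its normal is $-\nabla v$ in the case of a plane and $-\nabla v+U-vN$ in the case of a unit sphere. Moreover, $e_x=\frac12N-\frac{\sqrt3}2\eta$ on $TQ$ and $e_y=-\eta$ on $TR$, where $\eta$ is the outer conormal of $C$. Recall also that $U_M=we_y$ wherever $M$ is not flat. It follows that the first five components of $L_\eps(v,w)$ are
\begin{gather*}
f_1=-\Delta v-2v,\qquad f_2=\Div(A_\eps\nabla w),\\
g_1=\tfrac{\sqrt3}{2}\bigl(\partial_\eta v-\tfrac{1}{\sqrt3}v\bigr),\qquad g_2=\partial_\eta v,\qquad g_3=\ip{A_\eps\nabla w}{e_x}.
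\end{gather*}
In the variation of $Z$ the derivatives along $\Gamma$ cancel by~\eqref{eq:constraints}, and we are left with a vector normal to $\Gamma$, namely
\[
\dot Z=-(\partial_{\eta_1}v_1)\eta_1+(\partial_{\eta_2}v_2)\eta_2+(\partial_{\eta_3}v_3)\eta_3-v_1N_1+v_2N_2.
\]
Let $J$ be the quarter-turn of the normal planes of $\Gamma$ such that $JN_1=-\eta_1$, $JN_2=\eta_2$ and $JN_3=\eta_3$. Given $(v',w')\in\cH_\eps$, let $V'$ be the field normal to $\Gamma$ with $\ip{V'}{N_i}=v_i'$. From~\eqref{eq:conormals} we get
\begin{equation}\label{eq:junction}
\begin{split}
\ip{\dot Z}{JV'}&=\sum_{i=1}^3v_i'\,\partial_{\eta_i}v_i-v_1\ip{\eta_1}{V'}-v_2\ip{\eta_2}{V'}\\
&=\sum_{i=1}^3v_i'\,\partial_{\eta_i}v_i-\frac{v_1v_1'+v_2v_2'-2v_3v_3'}{\sqrt3}.
\end{split}
\end{equation}
This leads us to consider, for $\psi=(v,w)$ and $\psi'=(v',w')$ in $\cH_\eps$, the symmetric form
\[
\begin{split}
\cB_\eps(\psi,\psi')={}&\int_C\bigl(\ip{\nabla v}{\nabla v'}-2vv'\bigr)-\frac1{\sqrt3}\int_{TQ\cup QP\cup PR}vv'\\
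&+\frac2{\sqrt3}\int_\Gamma v_3v_3'+\int_M\ip{A_\eps\nabla w}{\nabla w'}\df\xi.
\end{split}
\]
Given $F=(f_i,g_i,h_i)\in\cY_\eps$, by~\eqref{eq:independent} there is a unique field $h$ normal to $\Gamma$ with $\ip{h}{e_x}=h_1$ and $\ip{h}{e_0}=h_2$. We define
\[
\begin{split}
\Lambda_F(\psi')={}&\int_Cf_1v'+\frac2{\sqrt3}\int_{TQ}g_1v'+\int_{TR}g_2v'+\int_\Gamma\ip{h}{JV'}\\
&-\int_Mf_2w'\df\xi-\int_{QS}g_3w'\df z.
\end{split}
\]
Near $\Gamma$, the form $\ip{A_\eps\nabla w}{\nabla w'}\df\xi$ is the intrinsic Dirichlet integrand of $v_3$ and $v_3'$. Thus Green's formula and~\eqref{eq:junction} give $\cB_\eps(\psi,\cdot)=\Lambda_{L_\eps\psi}$ for $\psi\in\cX_\eps$. Since $\Lambda_F$ determines $F$, for such $\psi$ we have
\begin{equation}\label{eq:weak}
L_\eps\psi=F\quad\Longleftrightarrow\quad\cB_\eps(\psi,\psi')=\Lambda_F(\psi')\ \text{ for all }\psi'\in\cH_\eps.
\end{equation}
From now on, $\|F\|_{\cY_\eps}$ will be the sum of the norms of the seven components of $F$ and the norm of $\Lambda_F$ in the dual of $\cH_\eps$. The last term does not change the topology of $\cY_\eps$, but it is needed to obtain uniform estimates.

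\begin{lemma}\label{lm:weak}
For each $F\in\cY_\eps$ there is a unique $\psi\in\cH_\eps$ with $\cB_\eps(\psi,\cdot)=\Lambda_F$. It satisfies $\|\psi\|_{\cH_\eps}\leq c\|F\|_{\cY_\eps}$.
\end{lemma}

\begin{proof}
The pair $\psi_1=(1,0)$ belongs to $\cH_\eps$, and $\cB_\eps(\psi_1,\psi_1)$ is negative and independent of $\eps$. Any $\psi\in\cH_\eps$ can be written as $\psi_0+s\psi_1$, where the first component of $\psi_0$ has mean zero. By Lemma~\ref{lm:robin},
\[
\cB_\eps(\psi,\psi_0-s\psi_1)=\cB_\eps(\psi_0,\psi_0)-s^2\cB_\eps(\psi_1,\psi_1)\geq c^{-1}\|\psi\|_{\cH_\eps}^2.
\]
The involution $\psi_0+s\psi_1\mapsto\psi_0-s\psi_1$ and the form $\cB_\eps$ are uniformly bounded, so the Lax--Milgram theorem applies.
\end{proof}

\subsection{Regularity at the vertices}

We will use the theory of elliptic problems in domains with conical points, due to Kondrat'ev~\cite{Kondratev} and, in $L^p$, to Maz'ya and Plamenevskii~\cite{MP} (see also~\cite{Grisvard,Nicaise}). Consider finitely many plane sectors, together with some linear relations, with constant coefficients, among the values of a function at the points of their sides which are at the same distance $r$ from the vertex. The \emph{model problem} is
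\begin{equation}\label{eq:model}
\int\ip{\nabla\psi}{\nabla\psi'}=\int f\psi'+\int_{\text{sides}}g\psi',
\end{equation}
where $\psi$ and the test functions $\psi'$ satisfy the relations. By cutting each sector along its bisector and rescaling the angles, it becomes an elliptic system in a single sector, whose angular part is self-adjoint. We call $\lambda\geq0$ an \emph{exponent} if the problem with $f=g=0$ has a non-zero solution which is homogeneous of degree $\lambda$. In this setting the theory gives the following statement:
\begin{quote}
\itshape
Let $p\in\{\frac32,3\}$ and suppose that $2-\frac2p$ is not an exponent. Let $f\in L^p$ and $g\in W^{1-1/p,p}$, with $g=0$ at the vertex if $p=3$. Then, near the vertex, any $W^{1,2}$ solution of~\eqref{eq:model} is the sum of a function of class $W^{2,p}$ and homogeneous solutions of degrees less than $2-\frac2p$. All the terms are bounded by the norms of $f$ and $g$ and the $W^{1,2}$-norm of $\psi$ in a larger neighbourhood.
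\end{quote}

Each boundary point of $C$ or $M$ has a model problem, given by the tangent sectors and the relations~\eqref{eq:constraints}. Points that correspond under $\rho:\Gamma\to\rho(\Gamma)$ are treated together, so $R$ is part of the model at $Q$. By~\eqref{eq:junction}, the homogeneous solutions satisfy
\begin{equation}\label{eq:natural}
-\partial_{\eta_1}v_1=\partial_{\eta_2}v_2=\partial_{\eta_3}v_3\quad\text{ on }\Gamma,
\end{equation}
as well as Neumann conditions on $TQ$, $TR$ and $QS$.

\begin{lemma}\label{lm:exponents}
In all these model problems, the only possible exponent in $]0,\frac43]$ is $\lambda=1$. The space of homogeneous solutions of degree one has dimension one at $P$ and $Q$, and is trivial at $T$, $O$ and $S$.
\end{lemma}

\begin{proof}
At an interior point of a side the sectors are half-planes. In the case of $\Gamma$, an orthogonal change of $(v_1,v_2,v_3)$ splits the problem into one Dirichlet and two Neumann problems. Thus the exponents at all such points are integers. At $T$ and $O$ we have a right angle with two Neumann or two Dirichlet conditions, so the exponents are even integers. At $S$ we have mixed conditions in an angle $\frac\theta2$, and the least exponent is $\frac\pi\theta>\frac43$.

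For the remaining vertices suppose that $0<\lambda\theta<\pi$, which includes $0<\lambda\leq\frac43$, and let $\omega$ be the polar angle measured from $\Gamma$. At $P$ there are two sectors of angle $\theta$, and
\[
v=r^\lambda\bigl(a_0\cos\lambda(\tfrac\theta2-\omega)+a_1\sin\lambda(\tfrac\theta2-\omega)\bigr),\qquad v_3=a_3r^\lambda\sin\lambda(\theta-\omega),
\]
where $v_1$ and $v_2$ are the values of $v$ at $\omega=0$ and $\omega=\theta$. The first equality in~\eqref{eq:natural} gives $a_0=0$. The other conditions are
\[
2a_1\sin\tfrac{\lambda\theta}2-a_3\sin\lambda\theta=0,\qquad a_1\cos\tfrac{\lambda\theta}2+a_3\cos\lambda\theta=0.
\]
The determinant of this system is $\sin\frac{\lambda\theta}2\,(1+3\cos\lambda\theta)$, which vanishes only for $\lambda=1$, and then the rank is one.

At $Q$ there are three sectors, of angles $(\theta_1,\theta_2,\theta_3)=(\theta,\frac\theta2,\theta)$, and $v_i=a_ir^\lambda\cos\lambda(\theta_i-\omega)$. Condition~\eqref{eq:natural} reads $-a_1\sin\lambda\theta=a_2\sin\frac{\lambda\theta}2=a_3\sin\lambda\theta$, so it determines the $a_i$ up to a common factor. For a non-zero solution, the relation $v_1-v_2-v_3=0$ becomes
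\[
0=2\cot\lambda\theta+\cot\frac{\lambda\theta}2=\frac{1+3\cos\lambda\theta}{\sin\lambda\theta},
\]
and again $\lambda=1$.
\end{proof}

\begin{proposition}\label{prop:inverse}
For small $\eps$, the operator $L_\eps:\cX_\eps\to\cY_\eps$ is an isomorphism and $\|L_\eps^{-1}\|\leq c$.
\end{proposition}

\begin{proof}
In view of~\eqref{eq:weak}, it suffices to show that the solution $\psi$ given by Lemma~\ref{lm:weak} satisfies $\|\psi\|_{\cX_\eps}\leq c\|F\|_{\cY_\eps}$. Interior regularity is classical, so we fix a boundary point $q$.

We first choose coordinates. If $q$ lies in $C$, we straighten each sector by a smooth chart which is an isometry at $q$ and preserves arc length along the sides. Otherwise we use a linear change of $\xi$. The principal part of $\cB_\eps$ becomes $\int\ip{A\nabla\psi}{\nabla\psi'}$, where $A\in W^{1,3}$ and $A(0)=I$, and~\eqref{eq:constraints} becomes the set of relations of the model at $q$.

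By Lemma~\ref{lm:exponents}, the homogeneous solutions of degree at most $\frac43$ are constant or linear on each sector. Hence the quoted statement gives $W^{2,p}$ regularity when $A=I$, and we claim that the same holds for our $A$. After multiplying the solution by a radial cut-off function, dilating, and modifying $A$ outside its support, we may assume that $A-I$ is supported in $\{r\leq1\}$ and is as small as we like in $W^{1,3}$. The terms $\Div((A-I)\nabla\psi)$ and $\ip{(A-I)\nabla\psi}{\eta}$ then define small operators from $W^{2,p}$ to the spaces of data, and the second one vanishes at the vertex if $p=3$. We move them to the right-hand side and solve the model problem in $\{r<3\}$, with zero values at $r=3$. This defines a contraction both in $W^{1,2}$ and in $W^{1,2}\cap W^{2,p}(r<2)$. The two fixed points coincide, which proves the claim.

We now regard the lower order terms of $\cB_\eps$ as data. The claim with $p=\frac32$ shows that $\psi\in W^{2,3/2}\subset W^{1,6}$ near $q$. In particular, $\psi$ is continuous on each sector, and all the data are in $L^3$ and $W^{2/3,3}$. In order to use $p=3$, it remains to make the boundary data vanish at $q$.

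Consider the functions that are linear on each sector and satisfy the relations. Once cut off, they belong to $\cX_\eps$. We assign to each of them the values at $q$ of the boundary components of its image by $L_\eps$. These values satisfy~\eqref{eq:compatibility}, because $L_\eps$ maps into $\cY_\eps$, and the kernel of the assignment consists of the homogeneous solutions of degree one. The dimensions are as follows:
\[
\begin{array}{l|ccccc}
 &P&Q&T&S&O\\\hline
\text{linear functions}&2&5&2&1&0\\
\text{kernel}&1&1&0&0&0\\
\text{values allowed by~\eqref{eq:compatibility}}&1&4&2&1&0
\end{array}
\]
Thus every allowed value is attained. This is also clear at an interior point of a side, where the conormal derivatives are arbitrary. Therefore, there is $\psi_*\in\cX_\eps$, affine on each sector near $q$, such that both $\psi-\psi_*$ and the boundary components of $F-L_\eps\psi_*$ vanish at $q$. The claim with $p=3$ applies to $\psi-\psi_*$, so $\psi$ is of class $W^{2,3}$ near $q$, with the corresponding estimate.

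Let us finally check the uniformity in $\eps$. On $C$ and $M\cap\{|\xi|\leq1\}$ the problem does not depend on $\eps$. We cover the rest of $M$ by discs $B_j$, with radii bounded above and below and such that the doubled discs $2B_j$ have bounded overlap. They can be chosen so that each $2B_j$ is interior, or centred at $O$ or $S$, or centred on a side and disjoint from the other sides. The values of $A_\eps$ lie in a compact set of positive definite matrices, and those at $O$ and $S$ do not depend on $\eps$. By~\eqref{eq:approx}, on each $2B_j$ the matrix $A_\eps$ is within $c\,\eps^{1/3}$ of a constant in $W^{1,3}$. Hence
\[
\|\nabla w\|_{W^{1,3}(B_j)}\leq c\bigl(\|\nabla w\|_{L^2(2B_j)}+\|f_2\|_{L^3(2B_j)}+\|\tilde g_3\|_{W^{1,3}(2B_j)}\bigr),
\]
where $\tilde g_3$ is an extension of $g_3$ of least norm. Here we have used the Poincar\'e inequality, after subtracting a constant from $w$ if $2B_j$ does not meet $PO\cup OS$. We add the cubes of these inequalities. Since $\sum_j\|\nabla w\|_{L^2(2B_j)}^3\leq c\|\nabla w\|^3_{L^2(M)}$, Lemma~\ref{lm:weak} gives the desired bound.
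\end{proof}

\subsection{Solution of the nonlinear problem}

\begin{proposition}\label{prop:solution}
For small $\eps$, there is $\psi_\eps\in\cX_\eps$ with $\Phi_\eps(\psi_\eps)=0$ and $\|\psi_\eps\|_{\cX_\eps}\leq c\,\eps$. It depends continuously on $\eps$.
\end{proposition}

\begin{proof}
Both models of Section~\ref{sec:models} satisfy the equations exactly. Thus the only non-zero components of $\Phi_\eps(0)$ are $f_2$ and $g_3$, and they are supported in $\{1\leq|\xi|\leq2\}$. By~\eqref{eq:approx}, $\|\Phi_\eps(0)\|_{\cY_\eps}\leq c\,\eps$.

Let $\mathcal{Q}_\eps(\psi)=\Phi_\eps(\psi)-\Phi_\eps(0)-L_\eps\psi$. We claim that, in a ball of $\cX_\eps$ whose radius does not depend on $\eps$,
\begin{equation}\label{eq:quadratic}
\|\mathcal{Q}_\eps(\psi)-\mathcal{Q}_\eps(\tilde\psi)\|_{\cY_\eps}\leq c\bigl(\|\psi\|_{\cX_\eps}+\|\tilde\psi\|_{\cX_\eps}\bigr)\|\psi-\tilde\psi\|_{\cX_\eps}.
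\end{equation}
On $C$ and $M\cap\{|\xi|\leq3\}$, the estimate for the $L^3$ and $W^{2/3,3}$ norms follows from Lemma~\ref{lm:gauge}(iv) and Taylor's formula. These norms bound the functional $\Lambda$ on the test pairs $(v',(1-\chi)w')$. For $|\xi|\geq\frac12$ the deformed surface is the graph of $u_\eps+w$, and the components $f_2$ and $g_3$ of $\mathcal{Q}_\eps(\psi)$ are $\Div\mathcal{R}(w)$ and $\ip{\mathcal{R}(w)}{e_x}$, where
\[
\mathcal{R}(w)=\mathbf{a}(\nabla u_\eps+\nabla w)-\mathbf{a}(\nabla u_\eps)-A_\eps\nabla w.
\]
This expression vanishes to second order in $\nabla w$. The norm of $\cX_\eps$ controls $\nabla w$ in $L^\infty$, $L^2$ and $W^{1,3}$, and $\nabla^2u_\eps$ is bounded in $L^3$. Hence the right-hand side of~\eqref{eq:quadratic} bounds $\mathcal{R}(w)-\mathcal{R}(\tilde w)$ in $W^{1,3}$ and in $L^2$. The first bound takes care of $f_2$ and $g_3$. The second one takes care of the value of $\Lambda$ on the test pairs $(0,\chi w')$, which is $\int_M\ip{\mathcal{R}(w)}{\nabla(\chi w')}\df\xi$ after an integration by parts. This proves~\eqref{eq:quadratic}.

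By Proposition~\ref{prop:inverse}, there is $\delta>0$ such that $\psi\mapsto-L_\eps^{-1}(\Phi_\eps(0)+\mathcal{Q}_\eps(\psi))$ is a contraction of the closed ball of radius $\delta$ for all small $\eps$. Its fixed point $\psi_\eps$ is the only zero of $\Phi_\eps$ in that ball, it has norm at most $c\,\eps$, and the differential of $\Phi_\eps$ at $\psi_\eps$ is invertible.

If $\eps'$ is close to $\eps$, we identify the two domains by a radial diffeomorphism, close to the identity, which fixes $\{|\xi|\leq2\}$ and is a homothety on $\{|\xi|\geq3\}$. Then $\Phi_{\eps'}$ becomes a map between fixed spaces which, together with its differential, depends continuously on $\eps'$. The implicit function theorem and the uniqueness of $\psi_{\eps'}$ give the continuity.
\end{proof}

\section{Foams with the Weaire--Phelan pattern}\label{sec:foams}

We can now go back to the original scale and reflect the two pieces given by Proposition~\ref{prop:solution}.

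\begin{theorem}\label{thm:main}
There exist $\eps_0>0$ and a continuous $1$-parameter family $\{\cF_\eps:0<\eps<\eps_0\}$ of triply periodic foams in $\R^3$ which have the Weaire--Phelan pattern and are invariant under the group $G=Pm\bar3n$. Furthermore:
\begin{enumerate}[(i)]
 \item The hexagons are planar, the pentagons between two $14$-hedra are minimal, and the faces of the dodecahedra have constant mean curvature $1/\eps$.
 \item Each dodecahedron has volume $\eps^3(\vol(D)+O(\eps))$.
 \item As $\eps\to0$, the foams $\cF_\eps$ converge to $\cS(u_0)$ in the Hausdorff distance, and $\eps^{-1}\cF_\eps$ converge to $\cM$ on compact sets.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\psi_\eps=(v,w)$, let $U_C$ and $U_M$ be the fields of Lemma~\ref{lm:gauge}, and let $C'$ and $M'$ be the deformed pieces. We first show that their copies fit together without crossing and have the right pattern.

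The function $u(\xi)=\eps\,(u_\eps+\chi w)(\xi/\eps)$ is linear for $|\xi|\leq\eps$ and agrees with $u_0$ on the two legs of $\cT$. Its gradient is within $c\,\eps$ of that of $u_0$, so it is admissible for small $\eps$. By Lemma~\ref{lm:pattern}, $\cS(u,\eps D)$ has the Weaire--Phelan pattern. The complex $\eps^{-1}\cS(u,\eps D)$ is generated by $C$, a planar piece, and the surface $\tilde M$ obtained by displacing $M$ by $\chi we_y$.

To pass from $C$ and $\tilde M$ to $C'$ and $M'$ we must apply the remaining displacements $U_C$ and $U_M-\chi we_y$. They are supported in the ball of radius $3$ and have $C^1$-norm at most $c\,\eps$. By items (ii) and (iii) of Lemma~\ref{lm:gauge}, they extend to a continuous $G_0$-equivariant field $U$ on the $G_0$-orbit of $C\cup\tilde M$. In the ball of radius $4$, this orbit is $C^1$-close to a fixed finite union of faces meeting with positive angles, so its intrinsic distance is comparable to the Euclidean one. If we set $U=0$ outside that ball, $U$ thus has Lipschitz constant at most $c\,\eps$. We extend it to $\R^3$ by Kirszbraun's theorem and average the extension over $G_0$. Then $\mathrm{id}+U$ is a $G_0$-equivariant homeomorphism supported in the ball of radius $4$. Scaling by $\eps$ and repeating it around each point of the orbit of the origin, we get a $G$-equivariant homeomorphism $\Psi$ of $\R^3$. We define
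\[
\cF_\eps=\Psi\bigl(\cS(u,\eps D)\bigr).
\]
This set has the Weaire--Phelan pattern. Since $\Psi$ preserves the mirror planes, $\cF_\eps$ is the $G$-orbit of $\eps C'$, $\eps M'$ and a region of the plane $x=0$.

Let us check Plateau's laws, using that all the functions in~\eqref{eq:Phi} vanish. The piece $\eps C'$ has mean curvature $1/\eps$ and meets the plane $y=0$ orthogonally along $TR$. The piece $\eps M'$ is minimal and contains the segment $OS$ of the axis of $\sigma$. The union of each piece with its reflected copy is therefore a pentagon of class $C^{1,1/3}$ with constant mean curvature in the weak sense, and so it is smooth in the interior. Law (P1) holds with pressure $2/\eps$ in the dodecahedra and $0$ in the $14$-hedra, and (i) follows.

There are four kinds of edges. Along $PO$, the three faces are permuted by $\rho$, so they meet with equal angles. Along $TQ$ and $QS$, a pentagon meets its mirror image and a hexagon in the plane $x=0$. The normals to the pentagon and the hexagon that point into the $14$-hedron between them are $N$ and $e_x$. Since $\ip{N}{e_x}=\frac12$, the three angles are $\frac{2\pi}3$. Along the deformed edge $\Gamma$, the vector $Z$ is orthogonal to $e_x$, to $e_0$ and to the edge, so $Z=0$ by~\eqref{eq:independent} if $\eps$ is small. Applying a quarter-turn about the edge, we get that the three outer conormals add up to zero. This proves (P2). At a vertex, each of the four cells has a trihedral corner whose dihedral angles are $\frac{2\pi}3$, and (P3) follows as in Section~\ref{subsec:bubble}.

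The dodecahedron about the origin is $\eps(\mathrm{id}+U)(D)$, which gives (ii). Item (iii) is a consequence of~\eqref{eq:approx} and the bound $\|\psi_\eps\|_{\cX_\eps}\leq c\,\eps$, and the continuity of the family follows from that of $\psi_\eps$.
\end{proof}

\begin{corollary}\label{cor:ratio}
There exists $\mu_0>0$ such that, for each $\mu\in\;]0,\mu_0[$, there is a foam with the Weaire--Phelan pattern in which the volume of every dodecahedron is $\mu$ times the volume of every $14$-hedron.
\end{corollary}

\begin{proof}
The group $G$ acts transitively on the cells of each kind of $\cF_\eps$, and their volumes $V_{12}$ and $V_{14}$ satisfy $2V_{12}+6V_{14}=64$. By Theorem~\ref{thm:main}, the quotient $V_{12}/V_{14}$ is a positive continuous function of $\eps$ which tends to zero as $\eps\to0$.
\end{proof}

\begin{remark}
The proof gives no explicit value of $\mu_0$, and we make no claim about the stability of $\cF_\eps$. We expect that the family can be continued up to $\mu=1$, where it should give the equal-volume foam computed by Weaire and Phelan. This requires a priori estimates along the family and remains open.
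\end{remark}

\end{document}
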